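\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\vph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wv}{\mathrm{w}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asu}{Assumption}

\begin{document}

\title[Dirac field in an electromagnetic field of finite energy]
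{Gauge choice and asymptotic completeness:\\ classical Dirac field in an
electromagnetic field of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the massive Dirac equation in an external electromagnetic field of
finite energy, produced by a current $J$. No smallness, smoothness or pointwise
decay of the field is assumed. If $\int\|J(t)\|_2\,dt<\infty$, the wave
operators exist, without Dollard corrections, in every asymptotically radial
gauge. If $\int(1+|t|)^{1/4}\|J(t)\|_2\,dt<\infty$, they are unitary, and the
exponent $1/4$ cannot be lowered. The limits are uniform over Cauchy surfaces,
so they depend neither on a foliation nor on an observer. In particular,
Herdegen's theorem on typical scattering fields extends to arbitrary radiation
of finite energy and to all currents of order $|x|^{-\nu}$ with $\nu>5/2$. It
fails for $\nu=5/2$.
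\end{abstract}

\maketitle

\section{Introduction}\label{int}

In the Lorenz gauge a charged field acquires a phase which diverges at timelike
infinity. Herdegen proposed in \cite{her95} to remove this phase by working in
a gauge in which $x\cdot\cA(x)$ vanishes asymptotically, and obtained wave
operators inside the lightcone. In \cite[Thms.~7 and 9]{her21} he proved their
existence and completeness on a special Cauchy foliation, for the
electromagnetic fields expected in scattering. In that result the current is of
class $C^3$, obeys $|\p^mJ|\ls(1+|x|)^{-3-m}$ for $m\leq3$, and is
asymptotically homogeneous. The incoming field must be the radiation field of
another such current. Oscillating currents, which the Dirac field itself
produces, are excluded, and the dependence of the wave operators on the
observer and on the foliation is left open \cite[Sect.~8]{her21}.

The related results known to us also rest on pointwise decay of the field. For
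static magnetic fields decaying faster than $|\x|^{-3/2}$, Loss and Thaller
\cite{lt88} showed that no modification is needed in the transversal gauge.
Ginibre and Velo \cite{gv04} proved completeness for the Schr\"odinger equation
with potentials which decay like smooth localized free waves. For the coupled
Maxwell--Dirac system, modified scattering is known for small, smooth and
localized data \cite{fst97,his24}; Cho and Lee \cite{cl26} show that, under
natural decay conditions, the modification cannot be omitted in the Lorenz
gauge.

Here we ask of the field only that its energy be finite. Such a field may be
unbounded in every open set, and may refocus inside the lightcone at
arbitrarily late times. We show that the natural condition
$J\in L^1(\mR,L^2(\mR^3))$ gives the existence of the wave operators but does
not give completeness. Completeness holds if
\[
 \int\jb{t}^{1/4}\|J(t)\|_2\,dt<\infty\,,\qquad \jb t=(1+t^2)^{1/2}\,,
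\]
and no smaller power of $\jb t$ suffices. This covers every free Maxwell field
of finite energy, and all the fields of \cite[Thm.~9]{her21}, for which
$\|J(t)\|_2=O(|t|^{-3/2})$.\footnote{The abstract criterion
\cite[Thm.~7]{her21} consists of pointwise bounds on the potential and its
derivatives. It admits some fields of infinite energy, so its hypotheses and
ours are not comparable.} The convergence is uniform over Cauchy surfaces,
which settles the question of foliations and observers.

The proof starts from a bound valid in every external field: the flux of the
Dirac current through a null plane does not exceed the total charge. A wave of
finite energy is a superposition of square integrable plane waves, and the flux
bound controls its product with the Dirac field globally in time. This takes
the place of decay. The pairing of plane waves with estimates on null planes
comes from Tataru's null frame spaces \cite{tat01}; for the Dirac equation see
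\cite{bc14}, and for a related use of charge conservation \cite{li26}. We also
borrow the commutator argument of DiPerna and Lions \cite{dl89}, which we apply
on the Lorentz group. The Coulomb part of the potential is split so as to meet
integrability conditions of the kind used for time-decaying potentials in
\cite[Ch.~3]{dg97}. The example of incompleteness follows an idea of Yafaev
\cite{yaf78}.

Section \ref{evol} constructs the evolution. In Section \ref{mom} we show that
no charge escapes to infinite momentum. Section \ref{gauge} introduces the
gauges, and Section \ref{scattering} contains the main result, Theorem
\ref{scat}. Section \ref{typ} returns to the setting of \cite{her21} and proves
that the exponents are optimal. Some remarks follow in Section \ref{disc}. The
estimates of products and of gauge functions are proved in the Appendices.

\section{Evolution in external field}\label{evol}

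The mass and the charge are set to $1$, the signature is $(+,-,-,-)$, and
$x=(t,\x)$. We put $p_0=i\p_t$, $\pv=-i\nabla$, $\beta=\ga^0$,
$\al^j=\ga^0\ga^j$, and
\[
 H_0=\al\cdot\pv+\beta\,,\qquad \cP=(p_0+H_0)(p_0-H_0)=-\Box-1\,.
\]
The Dirac equation $(\ga^a(i\p_a-A_a)-1)\psi=0$ reads
\begin{equation}\label{dirac}
 (p_0-H_0)\psi=V\psi\,,\qquad V=A_0+\al^jA_j\,.
\end{equation}
The symbols $\|\cdot\|$ and $\jb{\cdot,\cdot}$ refer to $L^2(\mR^4)$, while
$\|\cdot\|_r$ and $(\cdot,\cdot)$ refer to a fixed time. Constants implied in
$\ls$ may depend on the electromagnetic field and on fixed auxiliary functions.
The \emph{spectrum} of a function is the support of its Fourier transform. Fix
a smooth even $\chi$ with $1_{[-1,1]}\leq\chi\leq1_{[-2,2]}$, and let
$\Pi_{\leq k}=\chi(|\pv|/k)=1-\Pi_{>k}$. For dyadic $k\geq2$ let
$\Pi_k=\Pi_{\leq k}-\Pi_{\leq k/2}$, and let $\Pi_1=\Pi_{\leq1}$.

\begin{asu}\label{as1}
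The real field $F\in C(\mR,L^2(\mR^3))$ satisfies $\p_{[a}F_{bc]}=0$ and
$\p^aF_{ab}=J_b$, where $\int\|J(t)\|_2\,dt<\infty$.
\end{asu}

\begin{asu}\label{as2}
Assumption \ref{as1} holds, and for some $q\in[2,3)$
\[
 \int\jb t^{1-\frac{3}{2q}}\|J(t)\|_q\,dt<\infty\,.
\]
\end{asu}

The case $q=2$ is the condition stated in the Introduction. We reserve the
letter $A$ for the Coulomb gauge potential, with $A(t)\in\dot H^1\subset L^6$.
In terms of the longitudinal and transversal parts of the current,
\begin{equation}\label{coul}
 -\Delta A_0=J_0\,,\qquad \p_t\p_jA_0=-J_j^\parallel\,,\qquad
 \Box A_j=J_j^\bot\,.
\end{equation}
The energy is bounded in time and $\|A_0\|_\infty^2\ls\|F\|_2\|J\|_2$, so
$A_0\in L^2_tL^\infty_\x$.

A \emph{free wave} is a solution of $\Box B=0$ with $B(t)\in\dot H^1$ and
$\|B\|_\wv=\|\p B(0)\|_2<\infty$. Polar coordinates in its Fourier integral
give
\begin{equation}\label{plane}
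 B(x)=\int_{S^2}b_\w(t-\w\cdot\x)\,d\w\,,\qquad
 \int_{S^2}\|b_\w\|_{L^2(\mR)}^2\,d\w=\mathrm{const}\,\|B\|_\wv^2\,,
\end{equation}
and every $b\in L^2(S^2\times\mR)$ occurs. A vector wave is \emph{transversal}
if it is divergence free, that is if $\w\cdot b_\w=0$. By a \emph{wave} we mean
a function given in the form
\begin{equation}\label{wave}
 B=B^{-\infty}+\int\theta(t-s)B^s\,ds\,,\qquad
 \|B\|_\wv=\|B^{-\infty}\|_\wv+\int\|B^s\|_\wv\,ds<\infty\,,
\end{equation}
where $B^s$ are free waves and $\theta$ is the Heaviside function. By Duhamel's
formula $(A_j)$ is a transversal wave.

For a function $\si$ on $\mR^3$ with Lipschitz constant at most $1$, with graph
$\Sigma=\{t=\si(\x)\}$, put
\[
 \|\phi\|_\Sigma^2=\int\big[\phi^\dagger(1-\al\cdot\nabla\si)\phi\big]
 (\si(\x),\x)\,d^3x\,.
\]
We call $\Sigma$ a \emph{Cauchy surface} if the Lipschitz constant is less than
$1$. The \emph{flux norm} $\|\phi\|_\fl$ is the least constant such that
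\begin{equation}\label{flux}
 \int w(t-\si(\x))\,\phi^\dagger(1-\al\cdot\nabla\si)\phi\,d^4x
 \leq\|\phi\|_\fl^2\int_\mR w
\end{equation}
for all $w\geq0$ and all $1$-Lipschitz $\si$. For continuous $\phi$ we also use
$\|\phi\|_\tr=\sup_\si\|\phi(\si(\cdot),\cdot)\|_2$. Both norms are translation
invariant, so convolutions with finite measures are bounded in them. They
satisfy $\|\phi\|_{L^\infty_tL^2_\x}\leq\|\phi\|_\fl\leq\sqrt2\|\phi\|_\tr$.

For potentials in $L^2_{\mathrm{loc}}(\mR,L^\infty)$ the Dyson series gives the
usual causal evolution, which conserves the current and is unitary between
Cauchy surfaces. This applies to $(A_0,\Pi_{\leq k}A_j)$.

\begin{thm}\label{thevol}
Let Assumption \ref{as1} hold. As $k\to\infty$, the evolution operators of
$(A_0,\Pi_{\leq k}A_j)$ between any two Cauchy surfaces converge strongly to
unitary operators $U(\Sigma',\Sigma)$. The limit evolution is causal. Its
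trajectories $\psi$ belong to $C(\mR,L^2)$, satisfy \eqref{dirac} as
distributions, and obey $\|\psi\|_\fl\leq\|\psi(0)\|_2$.
\end{thm}

We call these trajectories \emph{solutions}. If $A$ is locally bounded,
distributional solutions are unique, so this is the usual evolution.

\begin{proof}
For the approximating solutions $\psi^k$ the flux bound follows on integrating
the continuity equation against $\int_{-\infty}^{t-\si(\x)}w$.

Let $P=\frac12(1-\al\cdot\w)$. If $\w\cdot b=0$, then
$\al\cdot b=P\,\al\cdot b+\al\cdot b\,P$. Hence \eqref{plane}, \eqref{flux}
with $\si=\w\cdot\x$, and the Schwarz inequality give, for any transversal wave
$B$ and any time interval $I$,
\begin{equation}\label{local}
 \int_{I\times\mR^3}|\phi^\dagger\al^jB_j\phi'|\,d^4x
 \ls|I|^{1/2}\|B\|_\wv\|\phi\|_\fl\|\phi'\|_\fl\,.
\end{equation}
Let $\psi^k$ and $\psi^{k'}$ have the same normalized, compactly supported data
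on $\Sigma$. Between $\Sigma$ and $\Sigma'$ they are supported in a fixed
bounded set. The divergence theorem and \eqref{local} give
\[
 |1-(\psi^k,\psi^{k'})_{\Sigma'}|
 \ls\sum_j\|(\Pi_{\leq k}-\Pi_{\leq k'})A_j\|_\wv\to0\,.
\]
Thus the unitary operators and their inverses converge strongly, and on the
planes of constant $t$ the convergence is locally uniform in $t$. Since
$\Pi_{\leq k}A_j\to A_j$ in $C(\mR,L^6)$, the remaining properties pass to the
limit.
\end{proof}

\section{High momenta}\label{mom}

A wave of finite energy could conceivably accelerate a part of the charge
without bound. The next theorem excludes this. Its proof uses Lemmas
\ref{trace}--\ref{tril} of Appendices \ref{prod} and \ref{nonres}, which are
stated in terms of the quantity
\[
 N_k(\phi)=\|\phi\|_\fl+k^{-1/2}\|(p_0-H_0)\phi\|\,.
\]

\begin{thm}\label{tight}
Let Assumption \ref{as1} hold, and let $\psi$ be a solution of norm $1$. Then:
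\begin{itemize}
\item[(A)] $\|\Pi_{\leq k}V\psi\|\ls(\log2k)^{1/2}$ and
 $\|\Pi_{\leq k}\psi\|_\tr\ls k$ for $k\geq1$;
\item[(B)] $\lim_{k\to\infty}\sup_{t\in\mR}\|\Pi_{>k}\psi(t)\|_2=0$.
\end{itemize}
\end{thm}

\begin{proof}
(A) Let $\zeta(t)$ be smooth, with values in $[0,1]$ and $|\zeta'|\leq2$, equal
to $1$ on a bounded interval $I$ and to $0$ at distance $1$ from it. Put
$\Psi=\zeta\psi$ and $f=(p_0-H_0)\Psi=V\Psi+i\zeta'\psi$. The number
\[
 N=2+\sup_{k\geq1}k^{-1/2}\|\Pi_{\leq k}f\|
\]
is finite, by Bernstein's inequality and $V\psi\in L_t^\infty L_\x^{3/2}$. In
$\Pi_{\leq l}(A_j\Psi)$ we write $\Psi=\Pi_{\leq8l}\Psi+\sum_{k>8l}\Pi_k\Psi$.
In the terms with $k>8l$ only the momenta $|\pv|\sim k$ of $A_j$ contribute.
Lemma \ref{bil} therefore gives
\[
 \|\Pi_{\leq l}f\|\ls(\log lN)^{1/2}+\sum_{k>8l}(l/k)^{1/4}(\log kN)^{1/2}
 \ls(\log lN)^{1/2}\,.
\]
It follows that $N\ls(\log N)^{1/2}$, so $N\ls1$ uniformly in $I$. We apply
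Lemma \ref{trace} and let $I$ increase to $\mR$.

(B) Let $g_l=(1+\pv^2/l^2)^{-1}$ and $G_n=n^{-1}\sum_{m=1}^ng_{2^m}$. We have
\begin{equation}\label{heis}
 \frac d{dt}(\psi,g_l\psi)=(\psi,i[V,g_l]\psi)
 =2l^{-2}\operatorname{Re}\sum_j\big(p_jg_l\psi,(\p_jV)g_l\psi\big)\,.
\end{equation}
By Morrey's inequality $\|[A_0(t),g_l]\|\ls l^{-1/2}\|J(t)\|_2$, so the time
integral of the contribution of $A_0$ vanishes as $l\to\infty$. For a real
transversal free wave $B$ put
\[
 \ell_n(B)=\sup_I\Big|\int_I(\psi,[\al^jB_j,G_n]\psi)\,dt\Big|\,.
\]
We claim that $\ell_n(B)\ls\|B\|_\wv$ and $\ell_n(B)\to0$. If so, \eqref{wave}
and dominated convergence show that $(\psi(t),G_n\psi(t))$ tends to $1$
uniformly in $t$. As $G_n\leq\frac12$ for $|\pv|\geq2^n$, this proves (B).

For the bound, let $\|B\|_\wv=1$. By \eqref{local} we may replace $\psi$ by
$\Psi$ and $I$ by $\mR$, with a bounded error. In the last expression in
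\eqref{heis} we decompose both spinors dyadically, and call the two momentum
scales $k=2^a\leq k'=2^b$. On momenta $\jb\pv\sim k$, each of $g_l$ and
$l^{-1}p_jg_l$ is a convolution of mass $\ls\min(1,l/k)$. Put
\[
 f_a=\|\Pi_{2^a}f\|\,,\qquad E_b=1+(b+1)^{1/2}\|B_{(b)}\|_\wv\,,
\]
where $B_{(b)}$ is the part of $B$ with $\jb\pv\sim2^b$. For $l=2^m$, Lemma
\ref{tril} bounds the time integral of the term $(k,k')$ by a constant times
\[
 \frac{k'}l\min\Big(1,\frac lk\Big)\min\Big(1,\frac l{k'}\Big)
 \Big(\frac k{k'}\Big)^{1/4}(f_a+f_b)E_b
 \leq2^{-(|a-m|+|b-m|)/8}(f_a^2+f_b^2+E_b^2)\,.
\]
By the proof of (A) and by orthogonality, $\sum_{a\leq r}(f_a^2+E_a^2)\ls r+1$.
Hence
\[
 \ell_n(B)\ls1+\frac1n\sum_{a\geq0}\min(1,2^{(n-a)/8})(f_a^2+E_a^2)\ls1\,.
\]

It now suffices to prove $\ell_n(B)\to0$ on a dense set. Let $B$ have
divergence free Cauchy data in $C_0^\infty$. Then $|\nabla B|\ls\jb t^{-1}$,
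and $B$ is supported in a shell $\mathcal C=\{||t|-|\x||\leq R\}$. By (A),
$\|1_{\mathcal C}\Pi_{\leq k}g_l\psi\|\ls k$, while
$\|\Pi_{>k}g_l\psi(t)\|_2\ls l^2/k^2$. With $k=T^{1/4}$ we get
\[
 \int_{T\leq|t|\leq2T}\jb t^{-1}\|1_{\mathcal C}g_l\psi(t)\|_2\,dt
 \ls\min\big(1,\,T^{-1/4}+l^2T^{-1/2}\big)\,.
\]
The sum over dyadic $T\geq1$ is $O(\log l)$. The contribution of $B$ to
\eqref{heis} thus has absolute integral $O(l^{-1}\log l)$, and
$\ell_n(B)\to0$.
\end{proof}

\section{Gauge transformation}\label{gauge}

A real Borel function $S$ defines the gauge with potential $\cA=A-\p S$, in
which the Dirac field is $e^{iS}\psi$. We call it \emph{asymptotically radial}
if for almost all $|v|<1$ the limits
\begin{equation}\label{radial}
 \lim_{t\to\pm\infty}\Big[S(t,tv)-\int_{\pm1}^t(A_0+v^jA_j)(s,sv)\,ds\Big]
\end{equation}
exist and are finite. For regular $S$ this says that
$\int_1^\infty x\cdot\cA(\la x)\,d\la$ converges for almost all timelike $x$.
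The Fock--Schwinger condition $x\cdot\cA=0$ is the simplest example.

The proofs use two auxiliary smooth gauges, which we describe for positive
times. We write $v=\x/t$, and call a set $\{t\geq1,\ |v|\leq c\}$ a
\emph{cone}; it is \emph{timelike} if $c<1$. Let
$A^\flat=\chi(p_0/4)\Pi_{\leq1}A$, and define $F^\flat$, $J^\flat$ in the same
way. From \eqref{coul} and Bernstein's inequality,
\begin{equation}\label{sharp}
 A-A^\flat=(0,\Pi_{>1}A_j)+R\,,\qquad R\in L^1_tL^\infty_\x\,,\qquad
 \Pi_{>1}A_j\in L^\infty_tL^2_\x\,.
\end{equation}
Indeed, each part of $R$ is obtained from $J$ by inverting one of the operators
in \eqref{coul}: the first for $\Pi_{>1}A_0$, and the other two in the region
$|\pv|\leq2$, $|p_0|\geq4$. In particular, $t^{-3}|A-A^\flat|$ is integrable on
cones. Therefore $A-A^\flat$ is integrable along almost every ray, and $A$ may
be replaced by $A^\flat$ in \eqref{radial}.

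A \emph{modulated wave} is a series $\sum e_n(v)B_n$, where the waves $B_n$
have spectra in a fixed ball of momenta $\pv$ and
$\sum\|e_n\|_{C^m}\|B_n\|_\wv<\infty$ for all $m$. A function on a cone is
called
\begin{itemize}
\item \emph{small}, if it is dominated by a finite sum of moduli of modulated
 waves and a function of $t$ from $L^2\cap L^\infty$;
\item \emph{negligible}, if it is a finite sum of terms of three kinds: series
 $\sum e_n(v)\p_jB_n$ with $e_n$, $B_n$ as above; functions in
 $L^1_tL^\infty_\x$; functions dominated by a product of two small ones.
\end{itemize}
Both classes are stable under multiplication by smooth functions of $v$. Small
functions are bounded, and $1/t$ is small.

\begin{lem}\label{gaugelem}
Let Assumption \ref{as1} hold. Then $A^\flat$ is small, and $\p A^\flat$ is
small and negligible. There are smooth real functions $S_1$, $S_2$ on
$\{t\geq1,\ |v|<1\}$ with the following properties on every timelike cone.

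(i) The potential $\cA=A^\flat-\p S_1$ satisfies $x\cdot\cA=0$ and
\[
 \|\cA(t)\|_\infty+\|\p S_1(t)\|_\infty\to0\,,\qquad \|\p\cA(t)\|_2\ls1\,,
 \qquad\int_1^\infty t^{-3/2}\|\cA(t)\|_4^2\,dt<\infty\,.
\]

(ii) Let Assumption \ref{as2} hold, and put $\cA=A^\flat-\p S_2$. Then $\cA$ is
small, $\p\cA$ is small and negligible, and
$\cA_0+v^j\cA_j\in L^1_tL^\infty_\x$. Moreover, $(S_2-S_1)(t,tv)$ converges
uniformly as $t\to\infty$.
\end{lem}

The proof is in Appendix \ref{spga}. Assumption \ref{as2} enters the article
only through part (ii).

\section{Scattering}\label{scattering}

We regard the solutions, and likewise the solutions $\psi_0$ of the free
equation, as Hilbert spaces with the conserved scalar product.

\begin{thm}\label{scat}
Let $S$ be asymptotically radial.

(i) Under Assumption \ref{as1} there are isometries $\W^\pm$ from free
solutions to solutions such that, for every $\psi_0$,
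\begin{equation}\label{waveop}
 \lim_{T\to\infty}\ \sup_{\pm\si(0)\geq T}
 \|e^{iS}\W^\pm\psi_0-\psi_0\|_\Sigma=0\,,
\end{equation}
the supremum being taken over Cauchy surfaces $\Sigma=\{t=\si(\x)\}$. The
ranges of $\W^\pm$ do not depend on $S$.

(ii) Under Assumption \ref{as2} the operators $\W^\pm$ are unitary.
\end{thm}

\begin{proof}
We treat the future, the past being analogous. Inside the lightcone we write
$x=\rho n$, where $\rho=(x^2)^{1/2}$ and $n$ lies on the unit hyperboloid $H$.

(i) For $h_\pm\in C_0^\infty(H,\mathbb C^4)$ put
\[
 u=\rho^{-3/2}\sum_\pm e^{\mp i\rho}h_\pm(n)\,,\qquad
 \psi^h=\rho^{-3/2}\sum_\pm e^{\mp i\rho}(1\pm\ga\cdot n)h_\pm(n)\,.
\]
For $t\geq1$ these functions are supported in a timelike cone, and
$\cP u=O(t^{-7/2})$. With $\cA$ of Lemma \ref{gaugelem} (i) let
\[
 \vph=e^{-iS_1}\big(\ga^a(i\p_a-\cA_a)+1\big)u\,,\qquad r=(p_0-H_0-V)\vph\,.
\]
The product of the operators $\ga^a(i\p_a-\cA_a)\mp1$ is
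$(i\p-\cA)^2-1+O(|F^\flat|)$. As $\cA^a\p_a\rho=0$, we find
\[
 |r|\ls t^{-3/2}\big(t^{-2}+|\p\cA|+|\cA|^2+|A-A^\flat|\big)\,.
\]
By Lemma \ref{gaugelem} (i) and \eqref{sharp}, $\|r(t)\|_2$ is integrable. For
every solution $\psi'$ we have $\frac d{dt}(\psi',\vph)=-i(\psi',r)$, so there
is a solution $\psi$ with $\|\psi(t)-\vph(t)\|_2\to0$ (Cook's argument).

A surface $\Sigma$ with $\si(0)\geq T$ meets the future lightcone only in
$t\geq T/2$. The divergence theorem in the region above $\Sigma$ gives
$|(\psi',\psi-\vph)_\Sigma|\leq\|\psi'(0)\|_2\int_{T/2}^\infty\|r\|_2\,dt$. On
the part of $\Sigma$ in a timelike cone the map $\x\mapsto v$ is injective,
with Jacobian
\begin{equation}\label{jac}
 t^{-3}(1-v\cdot\nabla\si)\sim t^{-3}\,.
\end{equation}
Since $e^{iS_1}\vph-\psi^h=o(t^{-3/2})$ uniformly, we conclude that
$\|\psi-e^{-iS_1}\psi^h\|_\Sigma\to0$ uniformly in $\Sigma$.

For $A=0$ the same argument gives a free solution $\psi_0$ with
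$\|\psi_0-\psi^h\|_\Sigma\to0$. By stationary phase, every free solution whose
data have Fourier transform in $C_0^\infty$ arises in this way, and
$\psi_0\mapsto\sum_\pm(1\pm\ga\cdot n)h_\pm$ extends to a unitary map onto the
spinors on $H$ with $\int\bar h\,\ga\cdot n\,h<\infty$; see
\cite[Sect.~4]{her21}. So $\psi_0\mapsto\psi$ extends to an isometry $\W_1$,
and \eqref{waveop} holds for $S_1$ (extended arbitrarily) by density.

If $S$ is asymptotically radial, $S-S_1$ has a limit $\delta(n)$ along almost
every ray. By \eqref{jac} and dominated convergence,
$\|(e^{-i(S-S_1)}-e^{-i\delta})\psi^h\|_\Sigma\to0$ uniformly in $\Sigma$. We
approximate $e^{-i\delta}h_\pm$ in $L^2$ by smooth functions, using \eqref{jac}
again. This gives \eqref{waveop} with $\W^+=\W_1e^{-i\delta}$, where
$e^{-i\delta}$ is a unitary multiplication operator on $H$.

(ii) Let $\psi$ be orthogonal to the range of $\W_1$, and let $k\geq1$. The
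matrix $p_0-H_0$ is boundedly invertible away from the mass shell. By Theorem
\ref{tight} (A), therefore,
\begin{equation}\label{offshell}
 \Pi_{\leq k}\psi=\eta(p)\psi+\phi^e\,,\qquad \phi^e\in L^2(\mR^4)\,,
\end{equation}
for some $\eta\in C_0^\infty(\mR^4)$ supported in $|p_0|\geq\frac12$. Denote
\[
 M_T[g]=\frac1T\int_T^{2T}\!\!\int g\,d^3x\,dt\,.
\]
Lemmas \ref{prop} (ii) and \ref{inter} below show that
$M_T[|\eta(p)\psi|^2]\to0$. Hence $M_T[|\Pi_{\leq k}\psi|^2]\to0$ for every
$k$, and $\psi=0$ by Theorem \ref{tight} (B).
\end{proof}

The rest of this section proves the two lemmas just used. We call a smooth
function $u$ \emph{regular} if
\[
 [u]=\|u\|_\tr+\|\p u\|_\tr+\|\cP u\|<\infty\,.
\]
By Theorem \ref{tight} (A), $\eta(p)\psi$ is regular for every solution $\psi$
and every $\eta\in C_0^\infty(\mR^4)$. A \emph{test sequence} consists of
functions $u_n\in C_0^\infty$, supported in a fixed cone and in $t\geq T_n$,
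such that
\[
 T_n\to\infty\,,\qquad [u_n]\ls1\,,\qquad \|\cP u_n\|\to0\,.
\]
Let $\zeta_n$ be cutoff functions with $\p^m\zeta_n=O(t^{-m})$ uniformly.
Multiplication by $\zeta_n$ preserves test sequences, and if $\zeta_n$ are
supported as above it turns a regular function into a test sequence. Indeed,
the commutator with $\cP$ contributes $O(T_n^{-1/2})$. Test sequences are also
preserved by fixed translations. Those in a timelike cone are preserved by
bounded sequences of orthochronous Lorentz transformations of the argument,
because these commute with $\cP$ and map $1$-Lipschitz graphs to $1$-Lipschitz
graphs.

\begin{lem}\label{negl}
Let $u_n$ be a test sequence, and let $u_n'$ be a test sequence or a fixed
regular function. If $b$ is small, then $\|bu_n\|+\|b\,\p u_n\|\to0$. If $b$ is
negligible, then $\jb{u_n,bu_n'}\to0$. Moreover, for waves $B$ with momenta in
a fixed ball, $u\in C_0^\infty$ and regular $u'$,
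\begin{equation}\label{unif}
 \|Bu\|\ls\|B\|_\wv\|u\|_\tr\,,\qquad
 |\jb{u,(\p_jB)u'}|\ls\|B\|_\wv[u][u']\,.
\end{equation}
\end{lem}

\begin{proof}
A cutoff reduces the case of a regular function to that of compact supports.
The first bound in \eqref{unif} is immediate from \eqref{plane}. Free waves
with data in $C_0^\infty$ are dense and are $O(1/t)$, so the statement on small
functions follows by dominated convergence in \eqref{wave}. This also disposes
of products of small functions, and the case $b\in L^1_tL^\infty_\x$ is clear.

For $\w\in S^2$ put $\bm\pi=\pv-p_0\w$. These operators are tangent to the
planes of constant $t-\w\cdot\x$, so they commute with
$b_\w=b_\w(t-\w\cdot\x)$. Since
$\cP=-2p_0\,\w\cdot\bm\pi-\jb{\bm\pi}^2$ and $[p_0,b_\w]=i\dot b_\w$, we have
\begin{equation}\label{ident}
 i\dot b_\w=\jb{\bm\pi}^{-2}\big(\cP\,b_\w\,p_0-p_0\,b_\w\,\cP\big)\,.
\end{equation}
Now $\p_jb_\w=-\w_j\dot b_\w$ and $\jb{\bm\pi}^{-2}\leq1$. For a free wave this
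gives
\begin{equation}\label{free3}
 |\jb{u,(\p_jB)u'}|\ls\|B\|_\wv
 \big(\|\cP u\|\,\|\p u'\|_\tr+\|\p u\|_\tr\|\cP u'\|\big)\,.
\end{equation}
For $\theta(t-s)B^s$ we replace $\theta$ by a smooth step of unit width and
absorb it into $u$. The error is controlled by
$\|\nabla B^s\|_\infty\ls\|B^s\|_\wv$. This proves the second bound in
\eqref{unif}. For test sequences, the part $s\geq T_n$ of \eqref{wave} has norm
tending to $0$. The rest is a free wave on the support of $u_n$, and
\eqref{free3} applies to it. The factors $e_n(v)$ in the definition of a
negligible function are absorbed into the test sequence.
\end{proof}

\begin{lem}\label{eqn}
Let Assumption \ref{as1} hold, let $\phi=\eta(p)\psi$ with
$\eta\in C_0^\infty(\mR^4)$, and put $\cD=(i\p-A^\flat)^2-1$. Then
$\jb{u_n,\cD\phi}\to0$ for every test sequence.
\end{lem}

\begin{proof}
Let $m(p)=\eta(p)(p_0+H_0)$ and $\vph_n=m(p)^*u_n$, so that
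$\jb{u_n,\cP\phi}=\jb{\vph_n,V\psi}$. The spinor $\vph_n$ is an integral of
translates of $u_n$ with a Schwartz kernel, and
$N_1(\vph_n)+\sup|\vph_n|\ls1$. We split $A$ as in \eqref{sharp}. The term with
$R$ vanishes in the limit by dominated convergence.

Next consider $\Pi_kA_j$, $k\geq2$. For large $k$ we have, uniformly in $n$,
\begin{equation}\label{largek}
 |\jb{\vph_n,\al^j(\Pi_kA_j)\psi}|\ls k^{-1/4}\log k\,.
\end{equation}
To see this, take one term $\theta(t-s)B^s$ of \eqref{wave}. Smoothing $\theta$
over a unit interval costs $O(k^{-1}\|B^s\|_\wv)$. The wave $\Pi_kB^s$ is the
time derivative of a free wave of norm $O(k^{-1}\|B^s\|_\wv)$, and only the
momenta $|\pv|\sim k$ of $\psi$ contribute. Lemma \ref{tril} and Theorem
\ref{tight} (A), applied to $\zeta\psi$ with the end of the time interval sent
to infinity, give \eqref{largek}.

For fixed $k$ we may replace $\psi$ by $\Pi_{\leq k'}\psi$ with $k'$ large, and
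use \eqref{offshell}. The wave $\Pi_kA_j$ is small, and it is negligible
because it is the divergence of a wave. So the left-hand side of \eqref{largek}
tends to $0$, by Lemma \ref{negl} and dominated convergence over the
translates. Thus the whole contribution of $\Pi_{>1}A_j$ vanishes in the limit.

The potential $A^\flat$ has compact spectrum, so in the remaining term we may
replace $\psi$ by a regular function $\phi_1=\eta_1(p)\psi$, with $\eta_1=1$ on
a large ball. The commutator $[m(p),A^\flat_a]\phi_1$ is an absolutely
convergent integral of translates of $\p A^\flat$ multiplied by translates of
$\phi_1$. By Lemma \ref{negl} it does not contribute to the limit. Finally,
with $\al^0=1$, the anticommutation relations give
\[
 A^\flat_a(p_0+H_0)\al^a\phi=2iA^{\flat a}\p_a\phi
 +O\big(|A^\flat|\,|(p_0-H_0)\phi|\big)\,,
\]
and $(p_0-H_0)\phi\in L^2(\mR^4)$. Hence
$\jb{u_n,(\cP-2iA^{\flat a}\p_a)\phi}\to0$. This operator differs from $\cD$ by
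a negligible function.
\end{proof}

Below, $L$ stands for any of the vector fields $L_{ab}=x_a\p_b-x_b\p_a$, and
$L_j=t\p_j+x^j\p_t$.

\begin{lem}\label{prop}
Let Assumption \ref{as1} hold, and let $\phi=\eta(p)\psi$ with
$\eta\in C_0^\infty$ supported in $|p_0|\geq\frac12$. Then:

(i) $M_T[1_{|v|\leq2}|L\phi|^2]=o(T^2)$;

(ii) $\lim_{c\nearrow1}\limsup_{T\to\infty}M_T[1_{|v|\geq c}|\phi|^2]=0$.
\end{lem}

\begin{proof}
By causality, the norms of $\phi(t)$ and of its derivatives on
$|v|\geq\frac32$ tend to $0$.

(i) Write $\phi=p_0\phi_1$, with $\phi_1$ of the same form. Put $w=T^{-1}L\phi$,
$w_1=T^{-1}L\phi_1$ and $\zeta=\vt(t/T)\chi(|v|/2)$, where
$\vt\in C_0^\infty(0,\infty)$. As $T\to\infty$, $\zeta w$ and $\zeta w_1$ are
test sequences. The identity
\[
 \cD L_{ab}\phi=x_a\cD\p_b\phi-x_b\cD\p_a\phi
 -2i(A^\flat_a\p_b-A^\flat_b\p_a)\phi
\]
and Lemmas \ref{negl} and \ref{eqn} show that
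$\jb{\zeta w,\cD w_1}-\jb{\cD w,\zeta w_1}\to0$. On the other hand,
$[\zeta,\cD]=2(\p^a\zeta)(\p_a+iA_a^\flat)+\Box\zeta$, so this difference
equals
\[
 -\frac{2i}T\int\vt'(t/T)\chi(|v|/2)|w|^2\,d^4x+o(1)\,.
\]
Let $\vt$ increase from $0$ to $1$ on $[\epsilon,2\epsilon]$. Beyond that
interval let it agree with a fixed nonincreasing function with $\vt'<0$ on
$[1,2]$. On the first interval $|w|\ls\epsilon|\p\phi|$, so
$\limsup M_T[1_{|v|\leq2}|w|^2]\ls\epsilon^2$.

(ii) Let $\zeta=\vt(t/T)\chi_1(v)\geq0$, with $\chi_1$ supported in
$c'\leq|v|\leq2$. Since $T^{-1}\jb{\zeta\phi,\cP\phi}\to0$, integration by
parts gives
\[
 \frac1T\int\zeta\big(|\p_t\phi|^2-|\nabla\phi|^2-|\phi|^2\big)\,d^4x\to0\,.
\]
We substitute $\p_j=-v^j\p_t+t^{-1}L_j$ and use (i). This gives
$\limsup T^{-1}\int\zeta|\phi|^2\ls1-c'^2$.
\end{proof}

\begin{lem}\label{inter}
Let Assumption \ref{as2} hold, let $\psi$ be orthogonal to the range of $\W_1$,
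and let $\phi$ be as in Lemma \ref{prop}. Then
$M_T[1_{|v|\leq c}|\phi|^2]\to0$ for every $c<1$.
\end{lem}

\begin{proof}
Write $\phi=p_0\phi_1$, $u=e^{iS_2}\phi$ and $u_1=e^{iS_2}\phi_1$. We first show
that $u$ tends weakly to zero on the hyperboloids. We then find a compact
operator whose expectation is almost conserved.

\emph{Step 1: weak convergence.} Fix $y\in\mR^4$ and a compact set
$K\subset H$. For large $\rho$ the set $\rho K-y$ is a part of a Cauchy
surface, which we obtain by continuing a large piece of the hyperboloid by a
plane of constant $t$. On this surface $\psi$ is orthogonal to $\W_1\psi_0$,
which differs by $o(1)$ from $e^{-iS_1}\psi^h$. At the point $\rho n-y$ the
Lorentz distance from the origin is $\rho-n\cdot y+o(1)$, and $S_1$ equals
$S_1(\rho n)+o(1)$. Therefore the functions
\[
 n\mapsto\rho^{3/2}e^{iS_1(\rho n)}\psi(\rho n-y)
\]
are asymptotically orthogonal to $e^{\pm in\cdot y}(1\pm\ga\cdot n)h(n)$, for
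either sign and all $h\in C_0^\infty(H)$. These spinors span
$C_0^\infty(H,\mathbb C^4)$. The functions are bounded in $L^2(K)$ uniformly in
$\rho$ and $y$, so they tend weakly to $0$. We integrate over $y$ with the
kernel of $\eta(p)$ and use the convergence of $S_2-S_1$, which gives
\begin{equation}\label{weak}
 \rho^{3/2}u(\rho\,\cdot)\rightharpoonup0\quad\text{in }L^2(K)\,.
\end{equation}

\emph{Step 2: the observable.} Fix $\delta>0$, and for large $T$ let
$\mu=\delta T$. On the proper orthochronous Lorentz group choose a smooth
probability density $d(\La)=d(\La^{-1})$, supported within distance $1/\mu$ of
the identity, whose first derivatives are $O(\mu)$ in $L^1$. Let
$\chi_0\in C_0^\infty(H)$ be real and equal to $1$ for $|v|\leq c$. Put
\[
 (Gw)(x)=\int d(\La)\,w(\La x)\,d\La\,,\qquad \Gamma=\chi_0G\chi_0\,.
\]
These operators act on each hyperboloid separately and are self-adjoint in
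$L^2(H)$. The operator $G$ commutes with the Laplacian $\Delta_H$, and $LG$ and
$GL$ have norm $O(\mu)$. Hence $\Gamma$ is compact and
$\|[\Delta_H,\Gamma]\|\ls\mu$.

Let $\vt$ be a nondecreasing step from $0$ to $1$, with
$\vt'\in C_0^\infty(0,\infty)$ positive on $[(1-c^2)^{1/2},2]$. For $T'\geq T$
put $\zeta=\vt(\rho/T)-\vt(\rho/T')$ and
\[
 \mathcal I=\jb{\zeta\Gamma u,\cP u_1}-\jb{\cP u,\zeta\Gamma u_1}\,,\qquad
 Q(s)=s^{-1}\jb{\Gamma u,\vt'(\rho/s)\,\p_\rho u_1}\,.
\]
The functions $u$, $u_1$ and $\p u_1$ are $O(\rho^{-3/2})$ in $L^2(K)$. From
$\Box=\p_\rho^2+3\rho^{-1}\p_\rho-\rho^{-2}\Delta_H$ we therefore get
\begin{equation}\label{IQ}
 \mathcal I=2Q(T)-2Q(T')+O(\mu/T)\,,
\end{equation}
with a constant independent of $\delta$, $T$ and $T'$.

\emph{Step 3: $\mathcal I\to0$ as $T\to\infty$, uniformly in $T'$.} Let $\cA$
be as in Lemma \ref{gaugelem} (ii), and put $c_j=\cA_j/t$ and $X=c_jL_j$. The
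functions $c_j$ and $Lc_j$ are negligible, and
\[
 \cA^a\p_a=(\cA_0+v^j\cA_j)\p_t-X\,.
\]
Since $\p S_2$ and $\p^2S_2$ are small, multiplication by $e^{\pm iS_2}$
preserves test sequences in a timelike cone. For such sequences Lemmas
\ref{negl} and \ref{eqn} give $\jb{u_n,(\cP+2iX)u}\to0$, and the same for
$u_1$. Now $\zeta\Gamma u$ and $\zeta\Gamma u_1$ are test sequences for any
choice of $T'\geq T\to\infty$. As $X^*=-X-L_jc_j$ and $X\zeta=0$, and as
$X\chi_0$ is negligible, we obtain
\[
 \mathcal I=-2i\jb{\chi_0u,[G,X]\zeta\chi_0u_1}+o(1)\,.
\]

Let $D_j$ and $D_j'$ be the right and the left invariant vector fields on the
group which correspond to $L_j$. Integration by parts in $\La$ gives
\[
 [G,X]w(x)=-\int\Big\{(D_jd)\big(c_j(\La x)-c_j(x)\big)+d\,(L_jc_j)(\La x)
 +(D_jd-D_j'd)\,c_j(x)\Big\}w(\La x)\,d\La\,.
\]
On the support of $d$ the coefficients of $D_j-D_j'$ are $O(1/\mu)$. The
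difference $c_j(\La x)-c_j(x)$ is an integral, of mass $O(1/\mu)$, of the
functions $(Lc_j)(\La'x)$ with $\La'$ near the identity. Thus $[G,X]w$ is an
integral, of mass $O(1)$ uniformly in $\mu$, of the functions
$b(\La'x)w(\La x)$, where $b$ is one of the finitely many negligible functions
$c_j$, $Lc_j$. We change the variable to $\La'x$. For any choice of $\La$ and
$\La'$ depending on $T$, Lemma \ref{negl} shows that the resulting pairing
tends to $0$. The convergence is therefore uniform in $\La$ and $\La'$, and
$\mathcal I\to0$.

\emph{Step 4: the boundary terms.} For fixed $T$, \eqref{weak} and the
compactness of $\Gamma$ give $Q(T')\to0$ as $T'\to\infty$. So
$\limsup|Q(T)|\ls\delta$, by \eqref{IQ} and Step 3. To evaluate $Q(T)$ we use
\begin{gather*}
 \|(G-1)w\|_{L^2(H)}\ls\mu^{-1}\sum_L\|Lw\|_{L^2(H)}\,,\qquad
 \p_\rho=\frac\rho t\,\p_t+\frac{v^jL_j}\rho\,,\\
 |L(\chi_0u)|\ls|L\phi|+(1+t|\p S_2|)|\phi|\,.
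\end{gather*}
By Lemma \ref{prop} (i) and the smallness of $\p S_2$, we may replace
$\Gamma u$ by $\chi_0^2u$, and $\p_\rho u_1$ by $-i(\rho/t)u$. Hence
\[
 Q(T)=-\frac iT\int\vt'(\rho/T)\,\chi_0^2\,\frac\rho t\,|\phi|^2\,d^4x+o(1)\,.
\]
The integral does not depend on $\delta$, so it is $o(T)$. It dominates a
multiple of $T\,M_T[1_{|v|\leq c}|\phi|^2]$.
\end{proof}

\section{Typical electromagnetic fields and optimality}\label{typ}

The foliation of \cite{her21} consists of the surfaces $\Sigma_\tau$ given by
$x(\tau,\z)=(\tau\jb\z,\jb\tau\z)$. They are Cauchy surfaces with
$\si(0)=\tau$, so Theorem \ref{scat} applies to them. The gauges of
\cite{her21} are adapted to the curves of constant $\z$ instead of the rays,
and the next theorem covers them as well. We write
$U^S(\tau,\tau')=e^{iS}U(\Sigma_\tau,\Sigma_{\tau'})e^{-iS}$, and $U_0$ for the
free evolution.

\begin{thm}\label{typical}
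(i) Let $F\in C(\mR,L^2)$ be a Maxwell field whose current satisfies
$|J(x)|\leq\mathrm{const}\,(1+|x|)^{-\nu}$ with $\nu>\frac52$. Then Assumption
\ref{as2} holds.

(ii) Let Assumption \ref{as2} hold, and suppose that
$S(x(\tau,\z))-\int_0^\tau\p_sx(s,\z)\cdot A\,ds$ has finite limits as
$\tau\to\pm\infty$, for almost all $\z$. Then $U^S(0,\tau)U_0(\tau,0)$ and its
adjoint converge strongly to unitary operators as $\tau\to\pm\infty$.
\end{thm}

\begin{proof}
(i) We have $\|J(t)\|_q\ls\jb t^{3/q-\nu}$. This is integrable for $q=2$, and
it is integrable with the required weight if $\nu>2+\frac3{2q}$, which holds
for $q$ close to $3$.

(ii) Since $\p_\tau x=\jb\tau^{-2}(\tau x+\jb\z(1,0))$, the potential $\cA$ of
Lemma \ref{gaugelem} (i) satisfies
\[
 \p_\tau x\cdot A-\p_\tau S_1=\p_\tau x\cdot(A-A^\flat)+\jb\z\jb\tau^{-2}\cA_0\,.
\]
By \eqref{sharp} this is integrable at $\tau=+\infty$ for almost all $\z$. So
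$S-S_1$ converges along almost every curve of constant $\z$. On $\Sigma_\tau$
the variable $v$ differs from $\z/\jb\z$ by the dilation $\jb\tau/\tau\to1$,
and dilations are strongly continuous in $L^2$. The last step in the proof of
Theorem \ref{scat} (i) thus applies on these surfaces, and the limit is unitary
by Theorem \ref{scat} (ii). A sequence of unitaries with a unitary strong limit
has convergent adjoints.
\end{proof}

The fields of \cite[Thm.~9]{her21} satisfy (i) with $\nu=3$: the estimates in
\cite[App.~H]{her21} show that they are bounded and belong to $C(\mR,L^2)$. In
all the gauges of that theorem $\int\p_\tau x\cdot\cA\,d\tau$ converges, which
is the condition in (ii).

\begin{pr}\label{opt}
(i) For each $q\in[2,3)$ and $s<1-\frac3{2q}$ there is a smooth field which
satisfies Assumption \ref{as1} and $\int\jb t^s\|J(t)\|_q\,dt<\infty$, and for
which $\W^+$ is not surjective.

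(ii) There is a smooth field of bounded energy with
$|J(x)|\ls(1+|x|)^{-5/2}$, hence $\|J(t)\|_2\ls\jb t^{-1}$, for which the
future wave operator in the radial gauge does not exist.
\end{pr}

\begin{proof}
The potentials below are given for $t\geq2$, and are switched off smoothly for
$t\leq1$.

(i) Choose a smooth $\vph>0$ on $\mR^3$ equal to $e^{-|y|}/|y|$ for $|y|\geq1$.
Then $W=(\Delta\vph-\vph)/(2\vph)$ belongs to $C_0^\infty$. Let $R=t^a$ with
$\frac25<a<\frac12$, and put $A_0=R^{-2}W(\x/R)$, $A_j=0$. Then
$\|J(t)\|_q\ls t^{-a(4-3/q)}$ for all $q\geq2$. So Assumption \ref{as1} holds,
and the weighted integral is finite if $a$ is close to $\frac12$. The function
\[
 w=R^{-3/2}\exp\Big(\frac{i\dot R\x^2}{2R}+\frac i2\int_1^tR^{-2}\Big)\vph(\x/R)
\]
satisfies $(p_0-A_0-\frac12\pv^2)w=-\ddot R\x^2w/(2R)$. For a constant spinor
$\xi=\beta\xi\neq0$ put $\phi=(p_0-A_0+H_0)e^{-it}w\xi$. Then
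\[
 (p_0-A_0-H_0)\phi
 =e^{-it}\big[2(p_0-A_0-\tfrac12\pv^2)+(p_0-A_0)^2+[H_0,A_0]\big]w\xi\,.
\]
The $L^2$ norm of this expression is $O(t^{2a-2}+t^{-3a})$, which is
integrable. Hence some nonzero solution is asymptotic to $2e^{-it}w\xi$. It is
concentrated in $|\x|=O(t^a)$, where the charge of every free solution tends to
$0$. By \eqref{waveop} it is orthogonal to the range of $\W^+$.

(ii) Let $a(v)=a_0(|v|)\,e_3\times v$ with $0\neq a_0\in C_0^\infty(0,1)$, and
put $A_0=0$, $A_j=t^{-1/2}a_j(\x/t)$. This potential is in both the Coulomb and
the radial gauge. It is supported in $|\x|<t$, with $F=O(t^{-3/2})$ and
$J=O(t^{-5/2})$. Let $\kappa=\frac12|a(v)|^2(1-v^2)^{1/2}$, so that
$A^aA_a=-2\kappa/\rho$. For $T\leq t\leq2T$ the function
$u=\rho^{-3/2}e^{-i\rho}(t/T)^{-i\kappa}h_+(n)$ satisfies
$((i\p-A)^2-1)u=O(T^{-3})$. As in the proof of Theorem \ref{scat} (i), the free
solution $\psi_0$ with profiles $(h_+,0)$ therefore has the following property:
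the interacting evolution from time $T$ to time $2T$ takes $\psi_0(T)$ to
$2^{-i\kappa}\psi_0(2T)+o(1)$. If $2^{-i\kappa}\neq1$ somewhere on the support
of $(1+\ga\cdot n)h_+$, the Cauchy criterion for the wave operator fails.
\end{proof}

\section{Discussion}\label{disc}

We comment on three points.

(i) \emph{Observers and foliations.} The surfaces in \eqref{waveop} include the
late hyperplanes of every inertial observer, and the surfaces $\Sigma_\tau$
built on any time axis. Once an asymptotically radial gauge is fixed, all these
choices lead to the same operators $\W^\pm$ and to the same scattering operator
$\W^{+*}\W^-$. A change of gauge within this class multiplies the asymptotic
states by phases depending on the velocity.

(ii) \emph{The coupled system.} No derivative of $J$ appears in the
assumptions, so the oscillating terms of a Dirac current are admitted. Suppose
that $(\psi,F)\in C(\mR,L^2)$ solves the Maxwell--Dirac system in the Coulomb
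gauge, with data of any size, and that
$\int\jb t^{1/4}\|\psi(t)\|_4^2\,dt<\infty$. Then Assumption \ref{as2} holds.
Also $(\Pi_{>k}A_j)\psi\to0$ in $L^1_{\mathrm{loc}}(\mR,L^2)$, so $\psi$ is a
solution in the sense of Theorem \ref{thevol}. It is therefore asymptotically
free in the radial gauge. The rate for smooth free fields is
$\|\psi(t)\|_4^2=O(|t|^{-3/2})$. We do not prove any decay of this kind for the
coupled system.

(iii) \emph{The endpoint.} For currents with $\|J(t)\|_2=O(\jb t^{-s})$, the
wave operators always exist if $s>1$, and may fail to exist if $s=1$. They are
always complete if $s>\frac54$, and may be incomplete if $s<\frac54$. Our
results do not decide completeness for $s=\frac54$.

\appendix

\section{Traces and products}\label{prod}

Here and in Appendix \ref{nonres}, $k\geq1$, and $\phi\in L^2(\mR^4)$ is a
spinor with spectrum in $|\pv|\ls k$ and with $f=(p_0-H_0)\phi\in L^2(\mR^4)$.
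For a large constant $C$ we split
\begin{equation}\label{ell}
 \phi=\phi^\circ+\phi^e\,,\qquad\phi^\circ=\chi(p_0/Ck)\phi\,,\qquad
 k\|\phi^e\|+\|\p_t\phi^e\|\ls\|f\|\,.
\end{equation}
Both $N_k(\phi^\circ)$ and $N_k(k^{-1}p_0\phi^\circ)$ are $O(N_k(\phi))$. We
shall also use the elementary inequality
$\|w\|_\tr^2\leq2\|w\|\,\|\p_tw\|$.

\begin{lem}\label{trace}
$\|\phi\|_\tr\ls kN_k(\phi)$.
\end{lem}

\begin{proof}
The last inequality takes care of $\phi^e$, so let $\phi=\phi^\circ$. Write
$\nabla\si=|\nabla\si|\,\mathbf n(\x)$ with $|\mathbf n|=1$, and put
$P=\frac12(1-\al\cdot\mathbf n)$ and $w=e^{-k|t-\si(\x)|}$. Then
$P\leq1-\al\cdot\nabla\si$. We take the expectation in $\phi$ of the identity
\[
 2w=H_0w\beta+w\beta H_0+i(\al\cdot\nabla w)\beta\,,
\]
and substitute $H_0\phi=p_0\phi-f$. The matrices $\beta$ and
$(\al\cdot\mathbf n)\beta$ interchange the ranges of $P$ and $1-P$. So in each
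term without $f$ one of the two spinors carries $P$, and by integration by
parts we may let $p_0$ act on that spinor. This gives
\[
 \int w|\phi|^2\ls\int w\big(|P\p_t\phi|+k|P\phi|+|f|\big)|\phi|\,.
\]
By the Schwarz inequality and \eqref{flux}, $\int w|\phi|^2\ls kN_k(\phi)^2$.
The same holds for $k^{-1}\p_t\phi$. It remains to note that
$|\phi(\si(\x),\x)|^2\ls k\int w(|\phi|^2+k^{-2}|\p_t\phi|^2)\,dt$.
\end{proof}

\begin{lem}\label{bil}
Let $\|\phi\|_\fl\ls1$ and $N_k(\phi)\ls N$, where $N\geq2$, and let $B$ be a
scalar wave.

(i) $\|B\phi\|\ls(\log kN)^{1/2}\|B\|_\wv$.

(ii) If $B$ has spectrum in $|\pv|\sim k$, and $1\leq l\leq k$, then
$\|\Pi_{\leq l}(B\phi)\|\ls(l/k)^{1/4}(\log kN)^{1/2}\|B\|_\wv$.
\end{lem}

\begin{proof}
By \eqref{wave} we may assume that $B$ is free.

(i) Let $\epsilon=(kN)^{-2}$ and
$\mu_\w=\phi^\dagger(1+\epsilon-\al\cdot\w)\phi$. Since
$|\phi^\dagger\al\phi|\leq|\phi|^2$, we have
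$\int|\phi|^2\mu_\w^{-1}d\w\ls\log(1/\epsilon)$ wherever $\phi\neq0$. The
Schwarz inequality in \eqref{plane} gives
\[
 |B\phi|^2\ls\log(kN)\int|b_\w(t-\w\cdot\x)|^2\mu_\w\,d\w\,.
\]
We integrate over spacetime and use \eqref{flux} and Lemma \ref{trace}.

(ii) Let $\|u_0\|=1$, $u=\Pi_{\leq l}u_0$ and $h=u^\dagger\phi$. The standard
stationary phase bound for the wave propagator at momenta $|\pv|\sim k$,
multiplied by $|\pv|^{-2}$, is $k(1+k|t|)^{-1}\kappa(x)$, where
$\kappa(x)=(1+k||t|-|\x||)^{-4}$. The $TT^*$ argument therefore gives
\[
 \Big|\int Bh\Big|^2\ls\|B\|_\wv^2\iint
 \frac{k\,\kappa(x-x')}{1+k|t-t'|}\,|h(x)|\,|h(x')|\,d^4x\,d^4x'\,.
\]
Let $T=(kN)^2$, and consider first $|t-t'|\leq T$. The function $|u|^2$ is
dominated by the spatial convolution of $|u_0|^2$ with $l^3(1+l|\x|)^{-4}$,
whose integral over any sphere is $O(l)$. Hence
$\int\kappa(x-x')|u(x)|^2d^3x\ls(l/k)\|u_0(t)\|_2^2$, and
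\[
 \int\kappa(x-x')|h(x)|\,d^3x\ls(l/k)^{1/2}\|u_0(t)\|_2\,,\qquad
 \int|h(x')|\,d^3x'\ls\|u_0(t')\|_2\,.
\]
By Young's inequality in time, this region contributes
$O((l/k)^{1/2}\log kN)$.

For $|t-t'|>T$ the kernel is at most $\kappa/T$, and we use
$2|h(x)h(x')|\leq|\phi(x)|^2|u(x')|^2+|u(x)|^2|\phi(x')|^2$. Lemma \ref{trace},
applied to lightcones, gives $\int\kappa(x-x')|\phi(x)|^2d^4x\ls kN^2$. So this
region contributes $O(kN^2/T)=O(1/k)$.
\end{proof}

\section{Absence of resonances}\label{nonres}

A free massive particle cannot absorb a photon. Identity \eqref{ident}
expresses this fact, and the following lemma makes it quantitative at high
momenta.

\begin{lem}\label{tril}
Let $\phi$ and $\phi'$ have spectra in $\jb\pv\sim k$ and $\jb\pv\sim k'$,
where $k\leq k'$. Suppose that $N_k(\phi)\ls1$ and $N_{k'}(\phi')\ls1$, and put
$f'=(p_0-H_0)\phi'$. Let $B$ be a real transversal free wave, and $B'$ its part
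with $\jb\pv\sim k'$. Then for $a=0,\ldots,3$
\[
 |\jb{\phi,\al^j(\p_aB_j)\phi'}|\ls k^{1/4}k'^{3/4}\big(\|f\|+\|f'\|\big)
 \big(\|B\|_\wv+(\log2k')^{1/2}\|B'\|_\wv\big)\,.
\]
\end{lem}

\begin{proof}
On replacing $b_\w$ by $-\w_ab_\w$ if necessary, we may take $a=0$. We may
assume that $B$ has momenta $|\pv|\ls k'$, and that $B=B'$ if $k\ll k'$. The
terms containing $\phi^e$ or $\phi'^e$ obey the stated bound by \eqref{ell} and
Lemma \ref{bil}; part (ii) of that lemma is needed only for $\phi^e$ when
$k\ll k'$. So we assume that $\phi$ and $\phi'$ have spectra in $\mathcal R_k$
and $\mathcal R_{k'}$, where $\mathcal R_k=\{|p_0|\ls k\sim\jb\pv\}$. We write
$\|\cdot\|_{(k)}$ for the $L^2$ norm of the Fourier transform on
$\mathcal R_k$.

Put $V_\w=\al\cdot b_\w(t-\w\cdot\x)$. By \eqref{ident},
\begin{equation}\label{WW}
 i\jb{\phi,\al^j\dot B_j\phi'}=\jb{f,W\phi'}-\jb{W\phi,f'}\,,\qquad
 W=\int\jb{\bm\pi}^{-2}(p_0+H_0)V_\w\,p_0\,d\w\,.
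\end{equation}
The operator $Z=\al\cdot\bm\pi+\beta$ satisfies $Z^2=\jb{\bm\pi}^2$ and, by
transversality,
\begin{equation}\label{ZZ}
 (1-\al\cdot\w)p_0\phi=Z\phi+f\,,\qquad
 (p_0+H_0)V_\w=ZV_\w+p_0V_\w(1-\al\cdot\w)\,.
\end{equation}
We have $\|f\|_\tr\ls k^{1/2}\|f\|$. So the first identity and \eqref{flux}
give $\|bZ\phi\|\ls k\|b\|_{L^2(\mR)}$ for each component $b$ of $b_\w$. As
$\bm\pi$ commutes with $b$, we have $\|bZ\phi\|=\|\jb{\bm\pi}b\phi\|$. Applying
this to $k^{-1}p_0\phi$, we find
\[
 \|ZV_\w p_0\phi\|\ls k^2\|b_\w\|_{L^2(\mR)}\,,\qquad
 \|V_\w(1-\al\cdot\w)p_0\phi\|\ls k\|b_\w\|_{L^2(\mR)}\,.
\]
Next, $|\bm\pi|\geq|\pv\times\w|$, whence
$\int\jb{\bm\pi}^{-4}d\w\ls\jb\pv^{-2}$. The Schwarz inequality at fixed $p$
gives, for any functions $y_\w$,
\begin{equation}\label{CS}
 \Big\|\int\jb{\bm\pi}^{-2}y_\w\,d\w\Big\|_{(k)}
 \ls k^{-1}\Big(\int\|y_\w\|^2d\w\Big)^{1/2}\,.
\end{equation}
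Together these bounds yield $\|W\phi\|_{(k')}\ls k\|B\|_\wv$, which settles the
second term in \eqref{WW}. If $k\sim k'$, they settle the first term as well.

Let now $k\ll k'$. By \eqref{ZZ},
\begin{equation}\label{Whl}
 W\phi'=\int\jb{\bm\pi}^{-2}
 \big(ZV_\w p_0\phi'+p_0V_\w Z\phi'+p_0V_\w f'\big)\,d\w\,.
\end{equation}
By \eqref{CS}, the last term has norm $O(k'^{1/2}\|f'\|\,\|B\|_\wv)$ on
$\mathcal R_k$. This suffices, because $\|f\|\ls k^{1/2}$. Up to bounded
factors, the other terms are finite sums of the expressions
$k'\int m(\bm\pi)b_\w\vph\,d\w$. Here $b_\w$ denotes one component of the
profile, $\vph$ is $\phi'$ or $p_0\phi'/k'$, and $m$ is $\jb{\bm\pi}^{-2}$ or
$\pi_j\jb{\bm\pi}^{-2}$. It remains to show that
\begin{equation}\label{schur}
 \Big\|\int m(\bm\pi)b_\w\vph\,d\w\Big\|_{(k)}
 \ls(k/k')^{1/4}(\log2k')^{1/2}\|B\|_\wv\,.
\end{equation}

For $m=1$ this is Lemma \ref{bil} (ii), and we reduce \eqref{schur} to that
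case by separating the variables $p$ and $\w$. Split $m$ smoothly into pieces
$m_\la$ supported in $\jb{\bm\pi}\sim\la$, with dyadic $1\leq\la\ls k$. Regard
$m_\la(\pv-p_0\w)$ as a function of $\w\in\mR^3$. Its derivatives of order $j$
are $O(\la^{-1}(k/\la)^j)$. If $\la\ll k$, then $|p_0|\sim k$ and
$|\w-\pv/p_0|\ls\la/k$ on its support. Divide $\mR^3$ into cubes $\mathcal Q$
of side $\la/k$. For $\pv/p_0\in\mathcal Q$ expand in a Fourier series on a
fixed dilate $\mathcal Q^*$ of this cube:
\[
 m_\la(\pv-p_0\w)=\sum_{n\in\mathbb Z^3}c_{\mathcal Q,n}(p)\,
 e_{\mathcal Q,n}(\w)\,,\qquad
 |c_{\mathcal Q,n}|\ls\la^{-1}\jb n^{-4}\,,\quad
 |e_{\mathcal Q,n}|\leq1_{\mathcal Q^*}\,.
\]
If $\la\sim k$, we use a cutoff in $\w$ and a single cube containing the
sphere. We apply Lemma \ref{bil} (ii) to the free waves with profiles
$e_{\mathcal Q,n}(\w)b_\w$. Different cubes correspond to disjoint sets of
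momenta $p$, and the $\mathcal Q^*$ have bounded overlap, so the squares of
these bounds may be summed over $\mathcal Q$ by \eqref{plane}. The sums over
$n$ and $\la$ converge, and \eqref{schur} follows.
\end{proof}

\section{Special gauges}\label{spga}

\begin{proof}[Proof of Lemma \ref{gaugelem}]
The potential $A^\flat$ satisfies \eqref{coul} with the current $J^\flat$. By
Duhamel's formula, $m(\pv)A_j^\flat$ and $m(\pv)|\pv|^{-1}\p_tA^\flat_j$ are
waves for every bounded $m$. In particular, $\p_tA_j^\flat$ is the divergence
of a wave. By Bernstein's inequality $A_0^\flat$ and $\p A_0^\flat$ are
bounded, and they belong to $L^2_tL^\infty_\x$ and $L^1_tL^\infty_\x$
respectively. This proves the statements on $A^\flat$, and shows that
$\|A_0^\flat(t)\|_\infty\to0$. Modulated waves also tend to $0$ uniformly, by
density.

\emph{The construction.} Treat $v$, $|v|<1$, as a parameter, and let
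$\Delta_v=\Delta-(v\cdot\nabla)^2$. This operator is elliptic, and
$(\p_t+v\cdot\nabla)(\p_t-v\cdot\nabla)=\Box+\Delta_v$. On nonzero momenta
define
\[
 a=A_0^\flat+v^jA_j^\flat\,,\qquad
 Y=\Delta_v^{-1}(\p_t-v\cdot\nabla)v^jA^\flat_j\,,\qquad
 C=A^\flat_0-\Delta_v^{-1}v^j\Box A_j^\flat\,.
\]
Then $a=(\p_t+v\cdot\nabla)Y+C$, and $C$ is obtained from $J^\flat$ by a
multiplier homogeneous of degree $-2$. For $t\geq1$ we get
\begin{gather*}
 a=(\p_t+v\cdot\nabla)\Pi_{>1/t}Y+\Phi_1+\Phi_2+\Phi_3\,,\\
 \Phi_1=\Pi_{\leq1/t}a+(\p_t\Pi_{\leq1/t})Y\,,\qquad
 \Phi_2=(\Pi_{\leq t^{-1/2}}-\Pi_{\leq1/t})C\,,\qquad
 \Phi_3=\Pi_{>t^{-1/2}}C\,.
\end{gather*}
Now substitute $v=\x/t$, which is constant along the rays. With
$I\Phi(t,\x)=\int_1^t\Phi(s,s\x/t)\,ds$ put
\[
 S_2=\Pi_{>1/t}Y+I(\Phi_1+\Phi_2)\,,\qquad S_1=S_2+I\Phi_3\,.
\]
The potentials $\cA=A^\flat-\p S_i$ satisfy
\begin{equation}\label{time}
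 \cA_0=\varrho-v^j\cA_j\,,\qquad \p_t\cA_j=F^\flat_{0j}+\p_j\cA_0\,,
\end{equation}
where $\varrho=0$ for $S_1$ and $\varrho=\Phi_3$ for $S_2$. It is therefore
enough to estimate $\cA_j$, $\nabla\cA_j$, $\varrho$ and $\p\varrho$.

\emph{Common estimates.} On a timelike cone we cut off the symbols smoothly in
$v$ and expand them in Fourier series in $v$. Each function above then becomes
a rapidly convergent sum of terms $e_n(v)$ times a multiplier independent of
$v$. So the inequalities of Plancherel, Sobolev and Bernstein apply as for
constant $v$, and a derivative falling on $e_n$ gives a factor $1/t$. The
gradient $Y_j$ of $Y$ at fixed $v$ is a modulated wave, and so are its
derivatives in $v$.

For $\la\in2^{\mathbb Z}$ let $\epsilon_\la$ be the supremum in time of the
$L^2$ norm of the part of $F^\flat$ with $|\pv|\sim\la$. The energy inequality
and Minkowski's inequality give $\sum\epsilon_\la^2<\infty$. Hence
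\[
 e(t)=\sum_\la\min\big(\la t,(\la t)^{-1}\big)^{1/4}\epsilon_\la
\]
belongs to $L^2(dt/t)$ and tends to $0$. The corresponding parts of $A^\flat$
and $Y$ have $L^r$ norms $O(\la^{1/2-3/r}\epsilon_\la)$ and
$O(\la^{-1/2-3/r}\epsilon_\la)$ for $r\geq2$. Summing over $\la$ we obtain
\begin{gather}
 \p_j(\Pi_{>1/t}Y)=Y_j+R_j\,,\qquad |R_j|\ls t^{-1/2}e\,,\qquad
 \p_iR_j=-t^{-1}\p_{v^j}Y_i+O(t^{-3/2}e)\,,\label{YR}\\
 |\nabla^m\Phi_1|\ls t^{-1/2-m}e\,.\label{Phi1}
\end{gather}
We also have
\begin{equation}\label{dI}
 \nabla^mI\Phi(t,\x)=\int_1^t(s/t)^m(\nabla^m\Phi)(s,s\x/t)\,ds\,.
\end{equation}
All norms below are taken over the sections of the cone.

\emph{Part (i).} The function $A^\flat_j-Y_j-R_j$ tends to $0$ uniformly. Its
gradient is bounded in $L^2$, and the dyadic bounds show that its $L^4$ norm is
$O(t^{1/4}e)$. For $\Phi=\Phi_1+\Phi_2+\Phi_3=\Phi_1+\Pi_{>1/t}C$ we have
\[
 \|\nabla^2\Phi\|_2+\|\nabla\Phi\|_6+\|\nabla\Phi\|_\infty
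 \ls\|J^\flat(t)\|_2+e(t)/t\,.
\]
By \eqref{dI} and scaling, the same three norms of $I\Phi$ are bounded by a
multiple of
\[
 e_1(t)=\int_1^t(s/t)^{1/2}\big(\|J^\flat(s)\|_2+e(s)/s\big)\,ds\,.
\]
This function tends to $0$, and it belongs to $L^2(dt/t)$ by Young's inequality
in $\log t$. H\"older's inequality gives $\|\nabla I\Phi\|_4\ls t^{1/4}e_1$. So
$\|\cA\|_4\ls t^{1/4}(e+e_1)$ and $t^{-1}\|\cA\|_2\ls1$, and (i) follows from
\eqref{time}.

\emph{Part (ii).} By Assumption \ref{as2} and the smoothing in time, the
function
\[
 j(t)=t^{1-\frac3{2q}}\big(\|J^\flat(t)\|_q+\|\p_tJ^\flat(t)\|_q\big)
\]
is integrable and bounded on $[1,\infty)$. The part of $C$ with $|\pv|\sim\la$
is $O(\la^{3/q-2}\|J^\flat\|_q)$. As $1<3/q<2$, summation on the two sides of
$\la=t^{-1/2}$ gives
\[
 |\Phi_3|+|\p\Phi_3|\ls j(t)\,,\qquad
 |\nabla^m\Phi_2|\ls t^{-m/2}j(t)\,,\quad m=1,2\,.
\]
The first bound gives the statements on $\varrho$ and on $S_2-S_1$. The second,
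with \eqref{Phi1} and \eqref{dI}, gives
\[
 |\nabla^mI(\Phi_1+\Phi_2)|
 \ls t^{-m}\int_1^t\big(s^{m/2}j(s)+s^{-1/2}e(s)\big)\,ds\,,\qquad m=1,2\,.
\]
The right-hand side is bounded. For $m=1$ it is square integrable, by the
inequalities of Minkowski and Hardy, and for $m=2$ it is integrable. Together
with \eqref{YR} this shows that $\cA_j$ is small and that $\nabla\cA_j$ is small
and negligible. The remaining components follow from \eqref{time}.
\end{proof}

\end{document}
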